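\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Classification of left-inverse commuting submodules]{Classification of left-inverse commuting submodules of Dirichlet-type spaces on the unit polydisc}
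\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cD(\mu_1,\ldots,\mu_d)$ be the Dirichlet-type space on $\D^d$ associated with finite nonnegative measures $\mu_j$ on the circle. For $d=2$, Bera and Ghara proved that its left-inverse commuting submodules are generated by extremal functions, and they determined these functions when both measures are Lebesgue measure. We extend the first result to every $d$, and we determine the extremal functions for arbitrary measures, at least two of which are nonzero.

There are exactly two families. The first consists of multiples of products of inner functions $\theta_j(z_j)$ with $|\theta_j'|\,d\mu_j=c_j\,dm$. The second consists of bounded functions whose modulus is prescribed by the potentials $V_j(\xi)=\int|\xi-\lambda|^{-2}d\mu_j(\lambda)$, and it occurs precisely when $\log V_j$ is integrable for every nonzero $\mu_j$. As applications, we decide for which measures there are nontrivial left-inverse commuting or doubly commuting submodules. One ingredient is a rigidity theorem for arbitrary inner functions on the polydisc.
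\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Left-inverse commuting submodules of $\cD(\bmu)$}
By Beurling's theorem, the nonzero shift-invariant subspaces of $H^2(\D)$ are generated by inner functions. Richter and Sundberg \cite{R88,R91,RS92} proved a counterpart for the harmonically weighted Dirichlet spaces of the disc, with extremal functions as generators. On the polydisc, Beurling's description fails \cite{Ru}. Mandrekar \cite{M} for $d=2$, and Sarkar, Sasane and Wick \cite{SSW} for all $d$, showed that it holds exactly for the doubly commuting submodules of $H^2(\D^d)$.

Fix $d\geqslant2$ and a tuple $\bmu=(\mu_1,\ldots,\mu_d)$ of finite nonnegative Borel measures on $\T$. We write $m$ for normalized Lebesgue measure on any torus, and we identify Hardy space functions with their boundary values. When an index $j$ is understood, points are written as $(\zeta_j,\zeta')$. Let $\sigma_j=\mu_j\times m$ be the measure on $\T^d$ with $\mu_j$ in the $j$th place. The local Dirichlet integral of $f\in H^2(\D)$ at $\lambda\in\T$ is
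$$D_\lambda(f)=\int_\T\frac{|f(\xi)-f(\lambda)|^2}{|\xi-\lambda|^2}\,dm(\xi),$$
where $f(\lambda)$ is the radial limit; it is $\infty$ if there is no such limit. The \emph{Dirichlet-type space} $\cD(\bmu)$ consists of the $f\in H^2(\D^d)$ for which
$$\|f\|_{\bmu}^2=\|f\|_{H^2}^2+\sum_{j=1}^d\int_{\T^d}D_\lambda\big(f(\cdot,\zeta')\big)\,d\sigma_j(\lambda,\zeta')<\infty.$$
The same formula in one variable defines Richter's space $\cD(\mu_1)$. For $d=2$ it gives the space of Bera, Chavan and Ghara \cite{BCG}, by \cite[Proposition~2.2]{RS91} and \cite[Lemma~4.2]{BG}.

A \emph{submodule} is a closed subspace $\cS$ invariant under every $M_{z_j}$, and $[\varphi]$ denotes the submodule generated by $\varphi$. Put $T_j=M_{z_j}|_\cS$ and $L_j=(T_j^*T_j)^{-1}T_j^*$. As in \cite{BGV,BG}, we call $\cS$ \emph{left-inverse commuting} if $L_jT_k=T_kL_j$ whenever $j\neq k$. The following definition is that of \cite{BG} when $d=2$.

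\begin{definition}
A unit vector $\varphi\in\cD(\bmu)$ is \emph{extremal} if $z^\alpha\varphi\perp z^\beta\varphi$ whenever $\alpha_j=0<\beta_j$ for some $j$.
\end{definition}

Bera and Ghara \cite[Theorem~1.3]{BG} proved that, for $d=2$, the nonzero left-inverse commuting submodules are those generated by extremal functions. We first show that this holds in every dimension.

\begin{theorem}\label{thm:beurling}
A nonzero submodule $\cS$ of $\cD(\bmu)$ is left-inverse commuting if and only if $\cS=[\varphi]$ for an extremal function $\varphi$. In that case $\cS\ominus\sum_jz_j\cS=\mathbb C\varphi$, the function $\varphi$ is a contractive multiplier of $\cD(\bmu)$, and multiplication by $\varphi$ is a unitary from $\cD(\bnu)$ onto $\cS$ for certain measures $\nu_j\leqslant\mu_j$.
\end{theorem}

Extremality is an infinite system of quadratic equations, so Theorem~\ref{thm:beurling} does not exhibit the submodules. It does not even tell whether a nontrivial one exists.

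\begin{question}\label{q}
What are the extremal functions of $\cD(\bmu)$?
\end{question}

Apart from the Hardy space, the only case settled in \cite{BG} is $\bmu=(m,m)$, where the extremal functions are the normalized monomials \cite[Theorem~1.4]{BG}. To state the general answer, put
$$J=\{j:\mu_j\neq0\},\qquad V_j(\xi)=\int_\T\frac{d\mu_j(\lambda)}{|\xi-\lambda|^2},\qquad V(\zeta)=\sum_{j\in J}V_j(\zeta_j).$$
For an inner function $\vartheta$ on $\D$, let $|\vartheta'(\lambda)|$ be the modulus of its angular derivative at $\lambda$, or $\infty$ if there is none. We agree that $0\cdot\infty=0$. In the next theorem, $q$ stands for an inner function of the variables $z_k$, $k\notin J$; if all the measures are nonzero, it is a unimodular constant.

\begin{theorem}\label{thm:main}
Suppose that $|J|\geqslant2$. A function $\varphi$ is extremal in $\cD(\bmu)$ if and only if it is of one of the following two types.
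\begin{enumerate}[\rm(A)]
\item $\varphi=a\,q\prod_{j\in J}\theta_j(z_j)$, where the $\theta_j$ are inner functions on $\D$ satisfying
$$|\theta_j'|\,d\mu_j=c_j\,dm$$
for constants $c_j\geqslant0$, and $a=(1+\sum_jc_j)^{-1/2}$.
\item $\log V_j\in L^1(\T)$ for every $j\in J$, $\varphi\in H^\infty(\D^d)$, and for some $a\in[0,1)$,
\begin{equation}\label{eq:modulus}
|\varphi|^2=a^2+\frac{1-a^2}{1+V}\quad\text{a.e. on }\T^d.
\end{equation}
If $a>0$, then in addition there is a $q$ such that, for every $j\in J$,
\begin{equation}\label{eq:flat}
\varphi(r\lambda,\zeta')=a\,q(\zeta')+o(1-r)\quad\text{as }r\to1^-,\quad\text{for $\sigma_j$-a.e. }(\lambda,\zeta').
\end{equation}
\end{enumerate}
In both cases $[\varphi]=\varphi\,\cD(a^2\bmu)$ isometrically. If $\log V_j\in L^1(\T)$ for every $j\in J$, then functions of type {\rm(B)} exist for every $a\in[0,1)$.
\end{theorem}

The condition $\log V_j\in L^1$ forces $\mu_j$ to be singular. It is the condition of Ahern and Clark \cite{AC74} for the derivative of the associated singular inner function to lie in the Nevanlinna class. Thus only type (A) occurs as soon as one of the measures has an absolutely continuous part. An example of type (A) with one Blaschke factor appears in \cite[Remark~5.8]{BG}. In one variable, subspaces of the form $\theta\cD(\mu_1)$ are studied by Ghara and Patra \cite{GP}.

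\begin{corollary}\label{cor}
Suppose that all the $\mu_j$ are nonzero.
\begin{enumerate}[\rm(i)]
\item $\cD(\bmu)$ has a proper nonzero left-inverse commuting submodule if and only if either $\log V_j\in L^1(\T)$ for every $j$, or $|\theta'|\,d\mu_j=c\,dm$ for some $j$, some $c>0$ and some inner function $\theta$.
\item Two nonzero left-inverse commuting submodules are unitarily equivalent if and only if their parameters $a$ agree.
\item The nonzero doubly commuting submodules are the spaces $\varphi H^2(\D^d)$ with $0\neq\varphi\in H^\infty(\D^d)$ and $|\varphi|^2=(1+V)^{-1}$ a.e. They exist if and only if $\log V_j\in L^1(\T)$ for every $j$.
\end{enumerate}
\end{corollary}

Parts (ii) and (iii) extend \cite[Corollary~5.9 and Theorem~5.11]{BG}, which concern $(m,m)$. If $J$ is empty, we are in the Hardy space. If $|J|=1$, Question~\ref{q} contains the problem of describing all invariant subspaces of $\cD(\mu_1)$. We do not solve that problem, but Proposition~\ref{prop:one} expresses the answer through the extremal functions of $\cD(\mu_1)$.

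\subsection{A rigidity theorem for inner functions}
The proof for $(m,m)$ in \cite{BG} passes through rational inner functions. For general measures neither rationality nor any boundary regularity is available, and we use the following result instead. Here $|\partial_j\theta(\zeta)|\in[0,\infty]$ is the modulus of the angular derivative of the slice $\theta(\cdot,\zeta')$ at $\zeta_j$.

\begin{theorem}\label{thm:rigid}
Let $\theta$ be inner on $\D^d$ and let $w_1,\ldots,w_d:\T\to[0,\infty)$ be measurable. Suppose that, for a constant $c<\infty$,
$$\sum_{j=1}^dw_j(\zeta_j)\,|\partial_j\theta(\zeta)|=c\quad\text{a.e. on }\T^d.$$
Then each term of the sum is a.e. constant. Moreover, $\theta$ is a product of inner functions $\theta_j(z_j)$, one for each $w_j$ that is not a.e. zero, and an inner function of the remaining variables.
\end{theorem}

Section~\ref{s2} introduces traces and contains the proof of Theorem~\ref{thm:beurling}. Theorem~\ref{thm:rigid} is proved in Section~\ref{s3}. In Section~\ref{s4} we apply a maximum principle to $|\varphi|^2$ and obtain the classification in Theorem~\ref{thm:main}. Functions of type (B) are constructed in Section~\ref{s5}, and Section~\ref{s6} gives applications and examples.

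\section{Traces and extremal functions of $\cD(\bmu)$}\label{s2}
Let $\cF$ be the space of $u\in L^2(\T^d)$ such that, for each $j\in J$, there is $u^{[j]}\in L^2(\sigma_j)$ with
$$\cE_j(u):=\int_{\T^d}\int_\T\frac{|u(\xi,\zeta')-u^{[j]}(\lambda,\zeta')|^2}{|\xi-\lambda|^2}\,dm(\xi)\,d\sigma_j(\lambda,\zeta')<\infty.$$
We write $\cE_j(u,v)$ for the associated sesquilinear form. The \emph{trace} $u^{[j]}$ is unique, because $\int|\xi-\lambda|^{-2}dm(\xi)=\infty$. Since $|\xi-\lambda|\leqslant2$, its norm is at most $\mu_j(\T)^{1/2}\|u\|_2+2\cE_j(u)^{1/2}$. Hence $\cF$ is a Hilbert space with squared norm $\|u\|_2^2+\sum_j\cE_j(u)$.

If $\chi$ is Lipschitz, then $\chi\circ u\in\cF$, with traces $\chi\circ u^{[j]}$. In particular, a.e. bounds on $u$ pass to its traces. By \cite[Section~2]{RS91}, $\cD(\bmu)=\cF\cap H^2(\D^d)$, and the traces of its elements are the radial limits of their slices.

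\begin{lemma}\label{lem:dense}
Every $u\in\cF$ is a limit in $\cF$ of trigonometric polynomials. They can be chosen uniformly bounded if $u$ is bounded, and analytic if $u\in\cD(\bmu)$.
\end{lemma}
\begin{proof}
Suppose a function on $\T$ has the form $b+(\xi-\lambda)v$ with $b\in\mathbb C$ and $v\in L^2$. Splitting $v$ by the Riesz projection writes it as $f+\bar h$ with $f,h\in H^2$ and $\|v\|_2^2=D_\lambda(f)+D_\lambda(h)$. Dilation does not increase $D_\lambda$ \cite[Proposition~3]{S97}, and averaging in the other variables does not increase $\cE_j$. So the Poisson means $u_r$ satisfy $\|u_r\|_\cF\leqslant\|u\|_\cF$. They tend to $u$ in $L^2$, hence weakly in $\cF$, hence in norm. Finally, the Fourier series of $u_r$ converges in $C^1$.
\end{proof}

We shall use the formula of Richter and Sundberg \cite[Section~3]{RS91}: for $\vartheta$ inner and $f\in H^2(\D)$,
\begin{equation}\label{eq:RS}
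D_\lambda(\vartheta f)=D_\lambda(f)+|\vartheta'(\lambda)|\,|f(\lambda)|^2.
\end{equation}
In particular $D_\lambda(\vartheta)=|\vartheta'(\lambda)|$, which vanishes only for constant $\vartheta$. Taking $\vartheta=z$ and polarizing, we get
\begin{equation}\label{eq:shift}
\langle z_jf,z_jh\rangle_{\bmu}-\langle f,h\rangle_{\bmu}=\int f^{[j]}\overline{h^{[j]}}\,d\sigma_j,\qquad f,h\in\cD(\bmu).
\end{equation}
Thus each $M_{z_j}$ is an analytic $2$-isometry. It is also immediate from the definition of the norm that $1$ is extremal.

\begin{proposition}\label{prop:iso}
A function $\varphi\in\cD(\bmu)$ is extremal if and only if there is a tuple $\bnu$ such that $\|p\varphi\|_{\bmu}=\|p\|_{\bnu}$ for all polynomials $p$. In that case $|\varphi^{[j]}(\lambda,\zeta')|^2=\rho_j(\lambda)$ $\sigma_j$-a.e. for some function $\rho_j$, we have $\nu_j=\rho_j\mu_j$, and $M_\varphi$ is a unitary from $\cD(\bnu)$ onto $[\varphi]$.
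\end{proposition}
\begin{proof}
The condition is sufficient because $1$ is extremal in $\cD(\bnu)$. Conversely, let $\varphi$ be extremal and put $G(\alpha,\beta)=\langle z^\alpha\varphi,z^\beta\varphi\rangle_{\bmu}$. By \eqref{eq:shift},
$$G(\alpha+e_j,\beta+e_j)-G(\alpha,\beta)=\int\zeta^{\alpha-\beta}|\varphi^{[j]}|^2\,d\sigma_j.$$
Let $\gamma\in\mathbb Z^d$ have $\gamma_k\neq0$ for some $k\neq j$. Take for $\alpha,\beta$ the positive and negative parts of $\gamma$; then both terms on the left vanish. Hence $|\varphi^{[j]}|^2\sigma_j=\nu_j\times m$ for a measure $\nu_j=\rho_j\mu_j$.

The Gram matrix of the monomials in $\cD(\bnu)$ satisfies the same recursion as $G$. The two agree when $\alpha$ and $\beta$ have disjoint supports, so they agree everywhere. The last assertion follows from Lemma~\ref{lem:dense} and the continuity of point evaluations.
\end{proof}

The next two proofs adapt those of \cite[Proposition~4.5 and Theorem~1.3]{BG}.

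\begin{proposition}\label{prop:mult}
If $\varphi$ is extremal, then $\rho_j\leqslant1$ for all $j\in J$. Consequently $\varphi$ is a contractive multiplier, and $|\varphi|\leqslant1$.
\end{proposition}
\begin{proof}
Let $k_w$ be the reproducing kernel of $\cD(\mu_j)$ at $w\in\D$ and put $\psi=2k_w-1$, so that $\psi(0)=1$. Shimorin \cite{Sh} proved that $\psi$ is a multiplier of $\cD(\mu_j)$, that $\re\psi\geqslant0$, and that
$$\re\langle\psi f,f\rangle_{\mu_j}\geqslant|f(w)|^2,\qquad f\in\cD(\mu_j)$$
(see also \cite[Section~4]{BG}). Regard $\psi$ as a function of $z_j$; then $\psi\varphi\in\cD(\bmu)$. Apply the inequality $|f(\lambda)|^2D_\lambda(\psi)\leqslant2D_\lambda(\psi f)+2\|\psi\|_\infty^2D_\lambda(f)$ to the slices of $\varphi$. It shows that $\psi\in\cD(\bnu)$, and so $\langle\psi\varphi,\varphi\rangle_{\bmu}=\langle\psi,1\rangle_{\bnu}=1$.

For $k\neq j$ we have $\re\cE_k(\psi\varphi,\varphi)\geqslant0$. Therefore
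$$1\geqslant\int\re\langle\psi\varphi(\cdot,\zeta'),\varphi(\cdot,\zeta')\rangle_{\mu_j}\,dm(\zeta')\geqslant\int|\varphi(w,\zeta')|^2\,dm(\zeta').$$
Letting $w\to\lambda$ radially gives $\rho_j\leqslant1$. Hence $\|\varphi f\|_{\bmu}=\|f\|_{\bnu}\leqslant\|f\|_{\bmu}$ for $f\in\cD(\bmu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beurling}]
On $\cD(\bnu)$, the operator $L_j$ sends $z^\alpha$ to $z^{\alpha-e_j}$ if $\alpha_j>0$, and to $0$ otherwise. So $\cD(\bnu)$ is left-inverse commuting. By Proposition~\ref{prop:iso}, so is $[\varphi]$ for every extremal $\varphi$.

Now let $\cS\neq\{0\}$ be left-inverse commuting and put $\mathcal W=\bigcap_j\ker T_j^*$. An analytic $2$-isometry is generated by the kernel of its adjoint \cite[Theorem~1]{R88}. A left-inverse commuting tuple whose members have this property is generated by $\mathcal W$ \cite[Theorem~4.3]{BGV}. Thus $\mathcal W$ generates $\cS$.

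For $k\neq j$, the space $\ker T_j^*=\ker L_j$ is invariant under $T_k$. Hence every unit vector $\varphi\in\mathcal W$ is extremal, and the operator $C_\alpha=\prod_j(I-T_jL_j)L_j^{\alpha_j}$ satisfies $C_\alpha(p\varphi)=\hat p(\alpha)\varphi$ for polynomials $p$. Let $\varphi,\psi\in\mathcal W$ be unit vectors. Both are multipliers, so polynomial approximation gives
$$\hat\psi(\alpha)\varphi=C_\alpha(\varphi\psi)=\hat\varphi(\alpha)\psi\quad\text{for all }\alpha.$$
Thus $\mathcal W=\mathbb C\varphi$ and $\cS=[\varphi]$. Propositions~\ref{prop:iso} and~\ref{prop:mult} give the remaining assertions.
\end{proof}

\section{Rigidity of inner functions}\label{s3}
We need a form of Levin's Bernstein-type inequality \cite{L}. The kernel method used to prove it is well known; see \cite{Ba}.

\begin{lemma}\label{lem:levin}
Let $\vartheta$ be inner on $\D$ with $\kappa=|\vartheta'(\lambda)|<\infty$. Suppose that $f$ and $\tilde f=\vartheta\bar f$ both belong to $H^\infty(\D)$. Then $f,f',\tilde f,\tilde f'$ have nontangential limits at $\lambda$. In a Stolz angle at $\lambda$ we have $|f'|\leqslant C\kappa\|f\|_\infty$, where $C$ depends only on the aperture. Moreover,
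$$\vartheta(\lambda)\overline{\lambda f'(\lambda)}=\kappa\tilde f(\lambda)-\lambda\tilde f'(\lambda),\qquad|f'(\lambda)|+|\kappa f(\lambda)-\lambda f'(\lambda)|\leqslant\kappa\|f\|_\infty.$$
\end{lemma}
\begin{proof}
Let $k_z(\xi)=(1-\overline{\vartheta(z)}\vartheta(\xi))/(1-\bar z\xi)$ be the kernel of $H^2\ominus\vartheta H^2$. We use the following facts from \cite{AC70} and \cite[Chapter~VI]{S94}. Every function in this space has a nontangential limit at $\lambda$, reproduced by $k_\lambda$. Also $k_z\to k_\lambda$ in $H^2$ nontangentially, and $\|k_\lambda\|^2=k_\lambda(\lambda)=\kappa$. By Julia's lemma, $\|k_z\|^2\leqslant C\kappa$ in a Stolz angle.

Since $f,\tilde f\in H^2\ominus z\vartheta H^2$, they have nontangential limits at $\lambda$. Since $f\bar\vartheta\in\overline{H^\infty}$, Cauchy's formula gives $f'(z)=\int f\,\bar\xi\,\overline{k_z}^{\,2}\,dm$. This formula, and the same one for $\tilde f$, yield the bound and the limits of the derivatives.

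Put $\gamma=\overline{\vartheta(\lambda)}\vartheta$ and $I_n=\int f\gamma^n|k_\lambda|^2\,dm$. On $\T$ we have $\gamma|k_\lambda|^2=\bar\lambda\xi k_\lambda^2\in zH^1$. It follows that
$$I_{-1}=\lambda f'(\lambda),\qquad I_0=\vartheta(\lambda)\overline{\lambda\tilde f'(\lambda)},\qquad I_n=0\quad(n\neq0,-1).$$
The function $fk_\lambda$ lies in $H^2\ominus\vartheta^2H^2$, whose kernel at $\lambda$ is $(1+\gamma)k_\lambda$. Hence $I_0+I_{-1}=\kappa f(\lambda)$. This is the asserted identity with $f$ and $\tilde f$ interchanged.

For $|t|<1$, the function $P=\re\frac{1+\bar t\gamma}{1-\bar t\gamma}$ is nonnegative, and $\int fP|k_\lambda|^2dm=I_0+tI_{-1}$. The case $f=1$ gives $\int P|k_\lambda|^2dm=\kappa$. So $|I_0+tI_{-1}|\leqslant\kappa\|f\|_\infty$ for all $|t|<1$, which is the asserted inequality.
\end{proof}

We also use Privalov's uniqueness theorem: a meromorphic function on $\D$ with nontangential limit $0$ on a set of positive measure vanishes identically.

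\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Put $h_j=w_j(\zeta_j)|\partial_j\theta|$. In Steps 1--4 we show that each $h_j$ is constant, and for this we may assume $c>0$. Write $H^\infty=H^\infty(\D^d)$ and let $\|\cdot\|$ be its norm.

\smallskip\noindent\emph{Step 1: vector fields.}
For $n\geqslant1$ let $K_n$ be the space of $f\in H^\infty$ such that $\tilde f=\theta^n\bar f\in H^\infty$. For $f\in K_n$ define, a.e. on $\T^d$,
$$Y_jf(\zeta)=w_j(\zeta_j)\,\zeta_j\,\partial_jf(\zeta).$$
Here $\partial_jf(\zeta)$ is the nontangential limit of the derivative of the slice, and $Y_jf=0$ where $w_j=0$. Lemma~\ref{lem:levin}, applied to the slices of $\theta^n$, shows that $Y_jf$ is well defined and that
\begin{align}
\theta^n\,\overline{Y_jf}&=nh_j\tilde f-Y_j\tilde f,\label{eq:conj}\\
|Y_jf|+|nh_jf-Y_jf|&\leqslant nh_j\|f\|.\label{eq:ellipse}
\end{align}

For a.e. $\lambda$ with $w_j(\lambda)>0$ we have $|\partial_j\theta(\lambda,\cdot)|\leqslant c/w_j(\lambda)$ a.e. Let $z\to\lambda$ nontangentially. By the lemma, $\partial_jf(z,\cdot)$ stays bounded in $H^\infty(\D^{d-1})$ and converges a.e. on $\T^{d-1}$. Thus $Y_jf(\lambda,\cdot)\in H^\infty(\D^{d-1})$ and
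\begin{equation}\label{eq:nt}
\lambda w_j(\lambda)\,\partial_jf(z,z')\longrightarrow(Y_jf)(\lambda,z'),\qquad z'\in\D^{d-1}.
\end{equation}
In particular, the Fourier coefficient of $Y_jf$ at $\alpha$ vanishes if $\alpha_k<0$ for some $k\neq j$. Consequently,
\begin{equation}\label{eq:each}
\text{if $\textstyle\sum_jY_jf\in H^\infty$, then $Y_jf\in H^\infty$ for every $j$.}
\end{equation}
Since $Y_j\theta=h_j\theta$, it follows that $\psi_j:=h_j\theta\in H^\infty$.

If $\psi_j=0$, then $Y_j=0$ by \eqref{eq:ellipse}, and we put $W_j=0$. Otherwise $\psi_j\neq0$ a.e., so $w_j>0$ a.e. Choose $z_0'$ with $\psi_j(\cdot,z'_0)\not\equiv0$ and put $W_j=\psi_j(\cdot,z_0')/\partial_j\theta(\cdot,z_0')$. By \eqref{eq:nt}, this meromorphic function has nontangential limit $\lambda w_j(\lambda)$ at a.e. $\lambda$.

The operators $X_j=W_j(z_j)\partial_j$ are commuting derivations of the field of meromorphic functions on $\D^d$. For $f\in K_n$, the function $X_jf(\cdot,z')$ has nontangential limits $(Y_jf)(\lambda,z')$ a.e. By Privalov's theorem, if one of $X_jf$ and $Y_jf$ belongs to $H^\infty$, then so does the other, and they coincide.

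\smallskip\noindent\emph{Step 2: an invariant space.}
Let $\cN_n=\{f\in K_n:\sum_jX_jf=cf\}$. These spaces increase with $n$, and $\theta\in\cN_1$. We claim that $X_j\cN_n\subseteq\cN_{n+1}$.

Let $f\in\cN_n$, and fix $z'$ whose coordinates are not poles of the corresponding $W_k$. By Cauchy's estimates, $X_jf=cf-\sum_{k\neq j}W_k(z_k)\partial_kf$ is a bounded function of $z_j$. By \eqref{eq:ellipse}, its boundary values are at most $nc\|f\|$ in modulus. Therefore
\begin{equation}\label{eq:growth}
X_jf=Y_jf\in H^\infty,\qquad\|X_jf\|\leqslant nc\|f\|.
\end{equation}
Summing \eqref{eq:conj} over $j$ gives $\sum_jY_j\tilde f=(n-1)c\tilde f$. By \eqref{eq:each}, $X_j\tilde f=Y_j\tilde f\in H^\infty$. Hence
\begin{equation}\label{eq:conj2}
\theta^{n+1}\,\overline{X_jf}=n\psi_j\tilde f-\theta X_j\tilde f\in H^\infty,
\end{equation}
so $X_jf\in K_{n+1}$. The claim follows because the $X_k$ commute.

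\smallskip\noindent\emph{Step 3: $X_j$ is bounded on $\cN=\bigcup_n\cN_n$.}
The argument is in the spirit of Nelson's analytic vectors \cite{N}. Fix $j$ and write $X=X_j$. For $f\in\cN_n$, summing \eqref{eq:ellipse} over all indices gives
$$|Xf|\leqslant nc\|f\|-(n-1)c|f|\quad\text{a.e. on }\T^d.$$
At points where $|f|$ is close to $\|f\|$, the right side is close to $c\|f\|$. Hence
\begin{equation}\label{eq:diss}
\|f+tXf\|\geqslant(1-c|t|)\|f\|,\qquad f\in\cN,\ t\in\mathbb C.
\end{equation}
By \eqref{eq:growth}, $\|X^kf\|\leqslant n(n+1)\cdots(n+k-1)c^k\|f\|$. So $e^{tX}f:=\sum_kt^kX^kf/k!$ converges absolutely in $H^\infty$ for $|t|<1/c$, and it is the limit of $(I+tX/N)^Nf$ as $N\to\infty$. Iterating \eqref{eq:diss}, we get $\|e^{tX}f\|\geqslant e^{-c|t|}\|f\|$ for these $t$.

Let $|t|=1/(3c)$, and let $f_M\in\cN$ be the partial sums of $e^{tX}f$. Since $2|t|<1/c$, absolute convergence gives $e^{-tX}f_M\to f$. As $\|e^{-tX}f_M\|\geqslant e^{-1/3}\|f_M\|$, we conclude that $\|e^{tX}f\|\leqslant e^{1/3}\|f\|$. Cauchy's estimate now yields $\|Xf\|\leqslant5c\|f\|$ for all $f\in\cN$.

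\smallskip\noindent\emph{Step 4: $h_j$ is constant.}
By Step 3, for a.e. $\zeta\in\T^d$ the function
$$\Phi_\zeta(t)=\sum_{k\geqslant0}\frac{t^k}{k!}(X^k\theta)(\zeta)$$
is entire and of exponential type. For $f\in\cN_n$ let $f^\sharp=\tilde f/\theta^n$. This meromorphic function does not depend on $n$ and has boundary values $\bar f$. Formula \eqref{eq:conj2} says that $(Xf)^\sharp=-X(f^\sharp)$. Thus $X^k(1/\theta)$ has boundary values $(-1)^k\overline{X^k\theta}$. Leibniz's rule for $\theta\cdot\theta^{-1}=1$ now gives $\Phi_\zeta(t)\overline{\Phi_\zeta(-\bar t)}=1$.

So $\Phi_\zeta$ has no zeros, and Hadamard's theorem gives $\Phi_\zeta(t)=\theta(\zeta)e^{th_j(\zeta)}$. Therefore $h_j^k\theta=X^k\theta\in H^\infty$ for all $k$, with norm at most $c^k$. In the polydisc this reads $|\psi_j/\theta|^k|\theta|\leqslant c^k$, whence $|\psi_j/\theta|\leqslant c$. So $h_j=\psi_j/\theta$ belongs to $H^\infty$. It is real on $\T^d$, hence constant.

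\smallskip\noindent\emph{Step 5: factorization.}
Suppose $w_j$ is not a.e. zero. If $h_j=0$, then almost every slice has a vanishing angular derivative, so $\partial_j\theta=0$. If $h_j>0$, then $\partial_j\theta/\theta=h_j/W_j(z_j)$. In both cases $\theta$ is the product of a bounded holomorphic function of $z_j$ and one of $z'$. Both factors have constant modulus on the torus, so they can be taken inner. Repeating this for each such $j$ completes the proof.
\end{proof}

\section{Classification of extremal functions}\label{s4}
For a bounded $\varphi\in\cD(\bmu)$ put
$$g=|\varphi|^2\in\cF,\qquad\Gamma_j(\lambda,\zeta')=D_\lambda\big(\varphi(\cdot,\zeta')\big)\in L^1(\sigma_j).$$
We first turn extremality into an equation for $g$.

\begin{lemma}\label{lem:weak}
Let $\varphi\in\cD(\bmu)$ be bounded, and suppose $g^{[j]}(\lambda,\zeta')=\rho_j(\lambda)$ for $j\in J$. Then $\varphi$ is extremal if and only if
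\begin{equation}\label{eq:weak}
\int u\,(g-1)\,dm+\sum_{j\in J}\cE_j(u,g)+\sum_{j\in J}\int u^{[j]}\,\Gamma_j\,d\sigma_j=0
\end{equation}
for all trigonometric polynomials $u$. In that case \eqref{eq:weak} holds for all bounded $u\in\cF$.
\end{lemma}
\begin{proof}
Let $p$ be a polynomial in one variable and let $f\in H^\infty(\D)$ satisfy $D_\lambda(f)<\infty$. Then
$$D_\lambda(pf)-|f(\lambda)|^2D_\lambda(p)=|p(\lambda)|^2D_\lambda(f)+\int_\T\frac{(|p|^2-|p(\lambda)|^2)(|f|^2-|f(\lambda)|^2)}{|\xi-\lambda|^2}\,dm.$$
Indeed, the integrands on the two sides differ by the real part of a constant multiple of $(p-p(\lambda))(f-f(\lambda))/|\xi-\lambda|^2$. This function lies in $zH^1$, because $|\xi-\lambda|^{-2}=-\lambda\xi(\xi-\lambda)^{-2}$ on $\T$.

Integrate this identity over slices. For $u=|p|^2$, the left side of \eqref{eq:weak} then equals $\|p\varphi\|_{\bmu}^2-\|p\|_{\bnu}^2$, where $\nu_j=\rho_j\mu_j$. The functions $|p|^2$ span the trigonometric polynomials, so Proposition~\ref{prop:iso} gives the equivalence. The last statement follows from Lemma~\ref{lem:dense}.
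\end{proof}

\begin{lemma}\label{lem:max}
Let $\varphi$ be extremal and $j\in J$. There is a function $R_j\in\cF$, depending on $\zeta_j$ only, such that $R_j^{[j]}=\rho_j$ and $g\leqslant R_j$ a.e. If $J=\{j\}$, then $g=R_j$ a.e.
\end{lemma}
\begin{proof}
For $\xi\in\T$ and $t\in\mathbb R$ put
$$Q_\xi(t)=(t-1)^2+\int_\T\frac{(t-\rho_j(\lambda))^2}{|\xi-\lambda|^2}\,d\mu_j(\lambda).$$
Since $g\in\cF$, we have $\int Q_{\zeta_j}(g(\zeta))\,dm(\zeta)<\infty$. If $V_j(\xi)<\infty$, let $R_j(\xi)\in[0,1]$ be the minimizer of the quadratic $Q_\xi$. Then $\frac12Q_\xi'(t)=(1+V_j(\xi))(t-R_j(\xi))$. If $V_j(\xi)=\infty$, then $Q_\xi$ is finite at one point at most. So for a.e. such $\xi$ the function $g(\xi,\cdot)$ is a.e. constant, and we let $R_j(\xi)$ be its value. By construction $\int Q_\xi(R_j(\xi))\,dm(\xi)<\infty$. Thus $R_j\in\cF$ and $R_j^{[j]}=\rho_j$.

Take $u=\max(g-R_j,0)$ in \eqref{eq:weak}. Then $u^{[j]}=0$, and $u=0$ a.e. where $V_j=\infty$. Hence
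$$\int u(g-1)\,dm+\cE_j(u,g)=\int_{\{V_j<\infty\}}u\cdot\tfrac12Q'_{\zeta_j}(g)\,dm=\int u^2(1+V_j)\,dm.$$
For $k\neq j$ we have $\cE_k(u,g)=\cE_k(u,g-R_j)\geqslant0$, since $u$ is an increasing function of $g-R_j$. The terms containing $\Gamma_k$ are nonnegative as well. Therefore $u=0$. If $J=\{j\}$, the same computation applies to $u=g-R_j$.
\end{proof}

For the rest of this section we assume $|J|\geqslant2$. When \eqref{eq:modulus} holds, with $1/\infty=0$, put
$$\Lambda_j(\lambda,\zeta')=\int_\T\frac{g(\xi,\zeta')-a^2}{|\xi-\lambda|^2}\,dm(\xi)\geqslant0.$$
Then $\int\Lambda_j\,d\sigma_j=\int(g-a^2)V_j\,dm\leqslant1$.

\begin{proposition}\label{prop:balance}
A bounded $\varphi\in\cD(\bmu)$ is extremal if and only if, for some $a\in[0,1]$, it satisfies \eqref{eq:modulus} and the identity of measures
\begin{equation}\label{eq:balance}
\sum_{j\in J}(\Gamma_j-\Lambda_j)\,\sigma_j=(1-a^2)\,\mathbf 1_{\{V=\infty\}}\,m.
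\end{equation}
In that case $\bnu=a^2\bmu$.
\end{proposition}
\begin{proof}
Let $\varphi$ be extremal and let $j\neq k$ be in $J$. The $k$th trace of the inequality $g\leqslant R_j$ reads $\rho_k(\zeta_k)\leqslant R_j(\zeta_j)$ $\sigma_k$-a.e. So $R_j\geqslant\|\rho_k\|_{L^\infty(\mu_k)}$ a.e. Taking the $j$th trace gives $\rho_j\geqslant\|\rho_k\|_{L^\infty(\mu_k)}$ $\mu_j$-a.e. By symmetry, all the $\rho_j$ equal one constant $a^2\leqslant1$.

Now $\int(g-a^2)^2V\,dm=\sum_j\cE_j(g)<\infty$, so $g=a^2$ a.e. on $\{V=\infty\}$. The indicator $u$ of a measurable subset of $\{V\leqslant N\}$ belongs to $\cF$ and has zero traces. For it, \eqref{eq:weak} says that $\int u\,(g-1+(g-a^2)V)\,dm=0$. This proves \eqref{eq:modulus}.

Conversely, \eqref{eq:modulus} implies $\int(g-a^2)^2V\,dm\leqslant1$, so $g^{[j]}=a^2$. For a trigonometric polynomial $u$ we then have
$$\cE_j(u,g)=\int u\,(g-a^2)V_j\,dm-\int u\,\Lambda_j\,d\sigma_j.$$
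Substituting this and \eqref{eq:modulus} into \eqref{eq:weak} turns it into \eqref{eq:balance}, tested against $u$. Lemma~\ref{lem:weak} completes the proof.
\end{proof}

The difference $\Gamma_j-\Lambda_j$ is a radial derivative, in the following sense.

\begin{lemma}\label{lem:der}
Let $f\in H^2(\D)$ and $b\in\mathbb C$ satisfy $|f|\geqslant|b|$ a.e. on $\T$. Suppose that $\Lambda:=\int(|f|^2-|b|^2)|\xi-\lambda|^{-2}dm<\infty$, and put $\delta(r)=\bar b\,(b-f(r\lambda))/(1-r)$.
\begin{enumerate}[\rm(i)]
\item If $\Gamma:=D_\lambda(f)<\infty$ and $f(\lambda)=b$, then $|\delta(r)|\leqslant2(\Gamma+\Lambda)$, and $\delta(r)\to\Gamma-\Lambda$ as $r\to1^-$.
\item If $\delta(r)\to0$, then $f(\lambda)=b$ and $D_\lambda(f)=\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $G=(f-b)/(z-\lambda)\in H^2$ and $\omega=(|f-b|^2-|f|^2+|b|^2)/|\xi-\lambda|^2$. Then $\int\omega\,dm=\Gamma-\Lambda$ and $\int|\omega|\,dm\leqslant\Gamma+\Lambda$. On $\T$ we have $(\xi-\lambda)\omega=\bar b\lambda\xi G-b\bar G$. By Cauchy's formula,
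$$\delta(r)=\bar b\lambda G(r\lambda)=\int_\T\frac{\xi-\lambda}{\xi-r\lambda}\,\omega\,dm.$$
The fraction is bounded by $2$ and tends to $1$.

(ii) The Poisson formula gives
$$\int_\T\frac{|f-b|^2}{|\xi-r\lambda|^2}\,dm=\int_\T\frac{|f|^2-|b|^2}{|\xi-r\lambda|^2}\,dm+\frac{2\re\delta(r)}{1+r}.$$
As $r\to1^-$, the kernel $r|\xi-r\lambda|^{-2}$ increases to $|\xi-\lambda|^{-2}$. Monotone convergence gives the result.
\end{proof}

\begin{proof}[Proof of the classification in Theorem~\ref{thm:main}]
If $\varphi$ is of type (A), then \eqref{eq:RS} gives $\cE_j(p\varphi)=a^2(\cE_j(p)+c_j\|p\|_2^2)$ for polynomials $p$. Hence $\|p\varphi\|_{\bmu}=\|p\|_{a^2\bmu}$, and $\varphi$ is extremal. If $\varphi$ is of type (B), apply Lemma~\ref{lem:der}(ii) to its slices, with $b=aq(\zeta')$ (so $b=0$ if $a=0$). It gives $\Gamma_j=\Lambda_j$ $\sigma_j$-a.e., and in particular $\varphi\in\cD(\bmu)$. As $V<\infty$ a.e., \eqref{eq:balance} holds and $\varphi$ is extremal. In both cases Proposition~\ref{prop:iso} gives $[\varphi]=\varphi\cD(a^2\bmu)$.

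Conversely, let $\varphi$ be extremal, and let $a$ be as in Proposition~\ref{prop:balance}. Write $\mu_j=w_jm+\mu_j^s$, where $\mu_j^s$ is carried by a Lebesgue null set $N_j$. The set $\{\zeta_j\in N_j\}$ is null for $m$ and for every $\sigma_k$ with $k\neq j$. So \eqref{eq:balance} splits into
\begin{align}
\Gamma_j&=\Lambda_j&&(\mu_j^s\times m)\text{-a.e.},\label{eq:sing}\\
\sum_{j\in J}w_j(\zeta_j)(\Gamma_j-\Lambda_j)&=(1-a^2)\mathbf 1_{\{V=\infty\}}&&m\text{-a.e.}\label{eq:ac}
\end{align}
Put $Z_j=\{\xi\in\T:V_j(\xi)=\infty\}$. An arc of radius $\epsilon$ centered at a point of $\{V_j\leqslant N\}$ has $\mu_j$-measure at most $N\epsilon^2$. A covering argument then shows that $\mu_j$ is carried by $Z_j$. We distinguish three cases.

\smallskip\noindent\emph{Case 1: $a=1$, or $V=\infty$ a.e.}
Here $g=a^2$, so $a>0$ and $\theta=\varphi/a$ is inner. Also $\Lambda_j=0$ and $\Gamma_j=a^2|\partial_j\theta|$. If $\mu_j^s\neq0$, then \eqref{eq:sing} shows that $\theta$ does not depend on $z_j$. By \eqref{eq:ac}, $\sum_jw_j|\partial_j\theta|=a^{-2}-1$. Theorem~\ref{thm:rigid} now shows that $\varphi$ is of type (A).

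\smallskip\noindent\emph{Case 2: $a<1$ and $0<m\{V=\infty\}<1$.}
We show that this is impossible. Relabel so that $m(Z_1)>0$. We have $a>0$, since $|\varphi|=a$ on a set of positive measure. The set $A=\prod_{k\neq1}(\T\setminus Z_k)$ has positive measure. By \eqref{eq:ac},
\begin{equation}\label{eq:first}
w_1(\lambda)\,(\Gamma_1-\Lambda_1)(\lambda,\zeta')=1-a^2
\end{equation}
a.e. on $Z_1\times A$. In particular $w_1>0$ a.e. on $Z_1$.

For $\mu_1$-a.e. $\lambda$, Lemma~\ref{lem:der}(i) and dominated convergence give
$$\frac{\varphi^{[1]}(\lambda,\cdot)-\varphi(r\lambda,\cdot)}{1-r}\longrightarrow a^{-2}(\Gamma_1-\Lambda_1)(\lambda,\cdot)\,\varphi^{[1]}(\lambda,\cdot)\quad\text{in }L^1(\T^{d-1}),$$
so the limit lies in $H^1(\D^{d-1})$. Thus, for a.e. $\lambda\in Z_1$, the difference of the two sides of \eqref{eq:first}, multiplied by $\varphi^{[1]}(\lambda,\cdot)$, is an $H^1$ function vanishing on $A$. It therefore vanishes identically. As $|\varphi^{[1]}|=a>0$, \eqref{eq:first} holds a.e. on $Z_1\times\T^{d-1}$.

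Restrict \eqref{eq:balance} to $(Z_1\setminus N_1)\times\T^{d-1}$. There the term $j=1$ equals the right side, and $\Lambda_k=0$ for $k\neq1$ because $g=a^2$. Hence $\Gamma_k=0$ $\sigma_k$-a.e. on this set, for each $k\in J\setminus\{1\}$. Fix such a $k$. Then $\varphi-\varphi|_{z_k=0}$ vanishes on a subset of $\T^d$ of positive measure, so $\varphi$ does not depend on $z_k$. Thus $g=g^{[k]}=a^2$ a.e., which contradicts \eqref{eq:modulus} on $\{V<\infty\}$.

\smallskip\noindent\emph{Case 3: $a<1$ and $V<\infty$ a.e.}
All the $\mu_j$ are now singular, so $\Gamma_j=\Lambda_j$ $\sigma_j$-a.e. We claim that all the traces of $\varphi$ are equal to a single function of the variables outside $J$.

Let $j\neq k$ be in $J$. By \eqref{eq:modulus}, for a.e. $\zeta'$,
$$\int_\T\Gamma_j(\lambda,\zeta')\,d\mu_j(\lambda)=\int_\T(g-a^2)V_j\,dm(\zeta_j)\leqslant\epsilon_j(V_k(\zeta_k)),\qquad\epsilon_j(t):=\int_\T\frac{V_j}{t+V_j}\,dm.$$
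Note that $\epsilon_j(t)\to0$ as $t\to\infty$. Let $\varphi_\xi$ be $\varphi$ with $\zeta_k=\xi$, and let $\varphi^{[j]}_{\lambda,\xi}$ be $\varphi^{[j]}$ with $\zeta_j=\lambda$ and $\zeta_k=\xi$. Regard both as functions of the variables other than $\zeta_k$; the second does not depend on $\zeta_j$. Since $|\zeta_j-\lambda|\leqslant2$, for a.e. $\xi$ we have
\begin{equation}\label{eq:corner}
\int_\T\big\|\varphi_\xi-\varphi^{[j]}_{\lambda,\xi}\big\|_{L^2(\T^{d-1})}^2\,d\mu_j(\lambda)\leqslant4\epsilon_j(V_k(\xi)).
\end{equation}

Let $q_{k,\eta}$ be $\varphi^{[k]}$ with $\zeta_k=\eta$. For $\mu_k$-a.e. $\eta$ we have $V_k(\eta)=\infty$ and
$$\int_\T\frac{\|\varphi_\xi-q_{k,\eta}\|_2^2}{|\xi-\eta|^{2}}\,dm(\xi)<\infty.$$
So there are points $\xi_n\to\eta$, outside any given null set, with $\varphi_{\xi_n}\to q_{k,\eta}$ in $L^2$. Since $V_k$ is lower semicontinuous, $V_k(\xi_n)\to\infty$. By \eqref{eq:corner}, $q_{k,\eta}$ does not depend on $\zeta_j$. As $j$ and $k$ were arbitrary, the functions $q_{k,\eta}$ depend only on the variables outside $J$.

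In particular $\varphi^{[j]}_{\lambda,\xi}=q_{j,\lambda}$. Passing to the limit in \eqref{eq:corner} once more gives $q_{k,\eta}=q_{j,\lambda}$ for $(\mu_j\times\mu_k)$-a.e. $(\lambda,\eta)$. This proves the claim.

The common trace is bounded and holomorphic, with modulus $a$, so it has the form $aq$. If $a>0$, Lemma~\ref{lem:der}(i) gives \eqref{eq:flat}. Finally, $u=\varphi-aq$ has zero traces, so $\int|u|^2V\,dm<\infty$. It is not identically zero, because $|\varphi|>a$ a.e. Hence $\log|u|\in L^1(\T^d)$ by \cite[Theorem~3.3.5]{Ru}, and so $\log^+V\in L^1(\T^d)$. Since $\mu_j(\T)/4\leqslant V_j(\zeta_j)\leqslant V(\zeta)$, we get $\log V_j\in L^1(\T)$ for $j\in J$. Thus $\varphi$ is of type (B).
\end{proof}

\section{Existence of extremal functions of type (B)}\label{s5}
Our construction is modelled on Rudin's construction of pluriharmonic functions with prescribed boundary values \cite[Theorem~2.4.2]{Ru}. To obtain \eqref{eq:flat}, we replace his trigonometric polynomials by polynomials in functions built from the $V_j$. The Poisson integral is denoted by $P[\cdot]$.

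\begin{lemma}\label{lem:block}
Let $\Theta$ be a nonconstant inner function on $\D^n$, and let $\ell\geqslant0$ be integrable on $\T^n$. Suppose that $\Theta\ell\in H^1(\D^n)$ and that it vanishes at $0$. Then $f=-2\Theta\ell/(1-\Theta)$ satisfies $\re f\leqslant P[\ell]$. If $n=1$, then
$$f(z)=\int_\T\frac{\xi+z}{\xi-z}\,d(\ell m-\tau)(\xi)$$
for a singular measure $\tau\geqslant0$ of mass $\int\ell\,dm$.
\end{lemma}
\begin{proof}
For $0<t<1$, the function $-2t\Theta\ell/(1-t\Theta)$ is in $H^1$. Its real part on the torus is $\ell\,(1-\re\frac{1+t\Theta}{1-t\Theta})\leqslant\ell$. Letting $t\to1$ gives $\re f\leqslant P[\ell]$. If $n=1$, the nonnegative harmonic function $P[\ell]-\re f$ has boundary values $0$ a.e., so it is the Poisson integral of a singular measure. It remains to note that $f(0)=0$.
\end{proof}

\begin{proof}[Proof of the existence statement in Theorem~\ref{thm:main}]
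Ignoring the variables outside $J$, we may assume $J=\{1,\ldots,d\}$. Let $g$ now denote the right side of \eqref{eq:modulus}. Put $s=a^2$ if $a>0$ and $s=1$ if $a=0$, and let $b_j=(1+sV_j(\zeta_j))^{-1}$.

The holomorphic function $v_j(z)=-\int\lambda z(\lambda-z)^{-2}\,d\mu_j(\lambda)$ satisfies $|v_j(r\xi)|\leqslant V_j(\xi)$ and has radial limits $V_j$ a.e. Since $\log V_j\in L^1$, it belongs to the Smirnov class. Factor $1+sv_j=\vartheta_jO_j$ with $\vartheta_j$ inner and $O_j$ outer. Then $\vartheta_jb_j=1/O_j\in H^\infty$. So $\Theta=\prod_jz_j\vartheta_j(z_j)$ satisfies $\Theta b_j\in H^\infty(\D^d)$ for all $j$.

Put $B=\prod_jb_j$ and $Q=1-B(1+sV)$. Then $Q$ is a polynomial in the $b_j$, we have $0\leqslant Q<1$ a.e., and $(1+sV)^{-1}=B\sum_{n\geqslant0}Q^n$. Define
\begin{align*}
O&=\prod_jO_j(z_j)^{-1/2},&\ell&=-\tfrac12\log(1-Q)&&\text{if }a=0,\\
O&=a,&\ell&=-\tfrac12\log\Big(1-\frac{1-a^2}{1+sV}\Big)&&\text{if }a>0.
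\end{align*}
In both cases $|O|^2e^{2\ell}=g$ and $\ell\in L^1$. Expanding the logarithm gives $\ell=\sum_n\ell_n$, where each $\ell_n\geqslant0$ is a polynomial in the $b_j$. Choose positive powers $\Theta_n$ of $\Theta$ such that $\Theta_n\ell_n\in z_1\cdots z_dH^\infty(\D^d)$, and put
$$f_n=-\frac{2\Theta_n\ell_n}{1-\Theta_n},\qquad\varphi_N=O\exp(f_1+\cdots+f_N).$$
By Lemma~\ref{lem:block}, $\log|\varphi_N|\leqslant P[\frac12\log g]\leqslant0$.

Fix $j$, and apply the lemma to the slices in the variable $z_j$. For a.e. $\zeta'$, the series $\sum_nf_n(\cdot,\zeta')$ converges locally uniformly to the Herglotz integral of $\ell(\cdot,\zeta')m$ minus a singular measure. So $\varphi_N(\cdot,\zeta')$ converges weakly in $H^2(\D)$ to a function with boundary modulus $\sqrt g$. Since $|\varphi_N|^2\leqslant g$ on the circle, the convergence is in norm. By bounded convergence, $\varphi_N$ tends in $H^2(\D^d)$ to a bounded function $\varphi$. It satisfies \eqref{eq:modulus}, and its slices are $O\exp\sum_nf_n(\cdot,\zeta')$. This settles the case $a=0$.

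Let $a>0$. Since $\ell\leqslant(g-a^2)/(2a^2)$, for $\sigma_j$-a.e. $(\lambda,\zeta')$ the functions $\ell_n^\lambda=\ell_n(\cdot,\zeta')/|\xi-\lambda|^2$ satisfy $\sum_n\|\ell_n^\lambda\|_1<\infty$. Each $\Theta_n$ is a product of $d\geqslant2$ nonconstant inner functions of one variable. So for fixed $\lambda$, the relation $\Theta_n(r\lambda,\zeta')\to1$ holds only for a null set of $\zeta'$. Fix $(\lambda,\zeta')$ outside all these exceptional sets, and omit $\zeta'$ from the notation.

The function $\Theta_n\ell_n^\lambda=-\lambda z(z-\lambda)^{-2}\Theta_n\ell_n$ is in the Smirnov class and is integrable, so it lies in $zH^1$. By Lemma~\ref{lem:block},
$$F_n:=-\frac{\lambda z}{(z-\lambda)^2}\,f_n=-\frac{2\Theta_n\ell_n^\lambda}{1-\Theta_n}$$
is the Herglotz integral of a measure of total variation $2\|\ell_n^\lambda\|_1$. Therefore
$$(1-r)F_n(r\lambda)=-\frac{rf_n(r\lambda)}{1-r}$$
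is bounded by $4\|\ell_n^\lambda\|_1$ and has a limit as $r\to1^-$. Its product with $1-\Theta_n(r\lambda)$ tends to $0$, because $H^1$ functions are $o((1-r)^{-1})$ along radii. As $\Theta_n(r\lambda)\not\to1$, the limit must be $0$. Dominated convergence now gives $\sum_nf_n(r\lambda)=o(1-r)$. This is \eqref{eq:flat} with $q=1$.
\end{proof}

\section{Applications and examples}\label{s6}
\begin{proof}[Proof of Corollary~\ref{cor}]
(i) By Theorem~\ref{thm:beurling}, $[\varphi]=\cD(\bmu)$ exactly when the extremal function $\varphi$ is constant. Now apply Theorem~\ref{thm:main}.

(ii) The submodule $[\varphi]$ is unitarily equivalent to $\cD(a^2\bmu)$. A unitary module map between two such spaces sends $1$ to a unimodular constant. It therefore preserves $\|z_1\|^2=1+a^2\mu_1(\T)$.

(iii) A doubly commuting submodule is left-inverse commuting. So it suffices to show that $\cD(\bnu)$, with $\bnu=a^2\bmu$, is doubly commuting only for $a=0$. Suppose that it is doubly commuting. Then $T_j^*T_j1\in\ker T_k^*$ for all $k\neq j$. So $T_j^*T_j1$ is a function of $z_j$ alone, and its value at $0$ is $1+\nu_j(\T)$. Hence
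$$1+\nu_1(\T)+\nu_2(\T)=\|z_1z_2\|_{\bnu}^2=\langle T_1^*T_11,T_2^*T_21\rangle_{\bnu}=(1+\nu_1(\T))(1+\nu_2(\T)),$$
and $a=0$.
\end{proof}

\begin{example}
If $|\theta'|\,d\mu_j=c\,dm$, then by Privalov's theorem $\theta'/\theta$ is determined by $\mu_j$ and $c$. This makes Theorem~\ref{thm:main} easy to apply. The nonzero left-inverse commuting submodules are as follows.
\begin{enumerate}[\rm(i)]
\item For $\bmu=(m,\ldots,m)$ they are the spaces $z^\alpha\cD(\bmu)$. For $d=2$ this is \cite[Corollary~1.5]{BG}.
\item If $d\mu_j=|1-\xi|^2dm$ for all $j$, they are the spaces $\exp\big(-\sum_jt_j\frac{1+z_j}{1-z_j}\big)\cD(\bmu)$ with $t_j\geqslant0$.
\item For $\bmu=(m,\delta_1)$ they are the spaces $z_1^k\cD(\bmu)$.
\item For $\bmu=(m+\delta_1,m+\delta_1)$ the whole space is the only one.
\item For $\bmu=(\delta_1,\delta_1)$ the proper ones are all of type (B). Their unitary equivalence classes are parametrized by $a\in[0,1)$.
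\end{enumerate}
\end{example}

We end with the case of a single nonzero measure.

\begin{proposition}\label{prop:one}
Let $J=\{1\}$. Then $\varphi$ is extremal in $\cD(\bmu)$ if and only if $\varphi=F(z_1)\theta$, where $F$ is the outer factor of an extremal function $F\vartheta$ of $\cD(\mu_1)$, $\theta$ is inner on $\D^d$, and
$$|F(\lambda)|^2|\partial_1\theta(\lambda,\zeta')|=|F(\lambda)|^2|\vartheta'(\lambda)|\quad\sigma_1\text{-a.e.}$$
If $\mu_1$ is not singular, this means that $\varphi=(F\vartheta)(z_1)\,q(z')$ with $q$ inner.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:iso} to products $p(z_1)p_1(z')$. We see that $\varphi$ is extremal if and only if there is a single measure $\nu_1$ such that, for a.e. $\zeta'$,
$$\|p\,\varphi(\cdot,\zeta')\|_{\mu_1}=\|p\|_{\nu_1}\quad\text{for all polynomials }p\text{ in one variable.}$$
In that case almost every slice is extremal in $\cD(\mu_1)$. By Lemma~\ref{lem:max}, the slices have a common outer factor $F$, so $\theta=\varphi/F$ is inner. For any function of the form $\varphi=F(z_1)\theta$, formula \eqref{eq:RS} gives
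$$\|p\,\varphi(\cdot,\zeta')\|_{\mu_1}^2=\|pF\|_{\mu_1}^2+\int_\T|p|^2|F|^2|\partial_1\theta(\cdot,\zeta')|\,d\mu_1.$$
This is independent of $\zeta'$ for all $p$ exactly when the measure $|F|^2|\partial_1\theta(\cdot,\zeta')|\mu_1$ is independent of $\zeta'$. Taking for $F\vartheta$ a typical slice, we obtain the first assertion.

Suppose $\mu_1$ is not singular. For a.e. $\zeta'$, the logarithmic derivatives of $\theta(\cdot,\zeta')$ and $\vartheta$ then have the same finite nontangential limit $\bar\lambda|\vartheta'(\lambda)|$ on a set of positive Lebesgue measure. By Privalov's theorem, $\theta(\cdot,\zeta')$ is a unimodular multiple of $\vartheta$. This gives the second assertion.
\end{proof}

\end{document}
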